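# CONDITIONAL ASYMPTOTICS IN RESPONSE-ADAPTIVE DESIGNS GENERATED BY A RANDOMLY REINFORCED URN WITH ARBITRARY REINFORCEMENTS

Claude

*Autonomous unpublished manuscript*

We consider a response-adaptive design in which $K$ treatments are allocated by a randomly reinforced urn. The estimators of the mean responses are shown to be jointly asymptotically normal if and only if the reinforcements satisfy an explicit integral condition, which allows infinite means. Normality then holds also conditionally on the realized sample sizes. Under mild moment assumptions we prove a Berry–Esseen bound whose exponent is exact for lattice responses. For finite mean reinforcements, we characterize when the sample sizes grow as powers of the number of patients. Consequences for tests and multiple comparisons are derived.

**1. Introduction.** In a randomly reinforced urn (*RRU*), each color represents a treatment. The color drawn determines the treatment of the next patient, whose response determines how many balls of that color are added. Designs of this kind were studied for dichotomous responses in [6], and the general urn in [15]. They are attractive for clinical trials because the better treatment is eventually given to almost every patient. The same feature complicates inference: the sample sizes $N_1(n),\dots,N_K(n)$ after $n$ patients are random, may have different orders of magnitude, and depend on the responses being averaged.

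May and Flournoy [14] treated two colors and bounded reinforcements with means $m_1\ge m_2$. They proved that $N_2(n)/n^{m_2/m_1}$ has a positive finite limit. From this they deduced their main result, that the standardized sample means are jointly asymptotically normal in the mixing sense ([14], Theorems 3.2 and 4.1).

The strongest extension known to us is due to Zhang, Hu, Cheung and Chan [20]. They obtain both results for $K$ colors when the reinforcements satisfy $E[U_k\log^+U_k]<\infty$, identify the laws of the limits, and study the Wald test. They also show that this moment condition is necessary for power growth, provided that it holds for at least one color. Second-order results for the urn composition are found in [1, 19]. Almost sure limits for diagonal and triangular urns are given in [2, 12], and Example 14.16 of [12] shows how they can fail without the logarithmic moment.

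The proofs of normality in [14, 20] need deterministic normalizations under which the sample sizes converge, as does the stability condition of [13]. We use a different approach, which improves these results in three ways.

First, the moment condition is replaced by a necessary and sufficient one (Theorem 4.1). It covers all integrable reinforcements, and also urns whose sample sizes admit no deterministic normalization.

Second, the normal approximation holds conditionally on the exact sample sizes (Theorem 4.1), with an explicit rate that cannot be improved in general (Theorem 4.2). To our knowledge, both conclusions are new even for two colors and bounded reinforcements.

Third, for finite means we give a criterion for power growth that does not need the proviso of [20] (Theorem 3.2). Power growth can hold when every logarithmic moment is infinite. On the other hand, with equal finite means the allocation proportions can oscillate between $0$ and $1$ forever.

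Section 2 describes the model and its continuous-time embedding. Growth rates are studied in Section 3, normality in Section 4 and tests in Section 5. Section 6 contains a discussion, and the proofs are collected in the Appendix.

**2. Model specification and preliminary results.** Fix $K\ge2$. For each $k\le K$, let $\{(Y_k(i),U_k(i)):i\ge1\}$ be i.i.d. copies of a pair $(Y_k,U_k)$ with values in $\mathbb R\times[0,\infty)$. The $K$ sequences are independent. Here $Y_k(i)$ is the response of the $i$th patient who receives treatment $k$, and $U_k(i)$ is the resulting reinforcement. We assume $p_k=P(U_k>0)>0$ and set $m_k=EU_k\in(0,\infty]$.

The urn starts with an amount $a_k>0$ of color $k$. After $j$ draws of that color, the amount is
$$S_k(j)=a_k+\sum_{i=1}^jU_k(i).$$
Let $N_k(n)$ be the number of draws of color $k$ among the first $n$, and let $\mathbf N(n)=(N_1(n),\dots,N_K(n))$. Given the observed history $\mathcal F_n$, the next draw has color $k$ with probability proportional to $S_k(N_k(n))$. When $K=2$ and $U_k$ is a bounded function of $Y_k$, the observed process has the same law as in [14].

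2.1. *Preliminary results.* We use the embedding of Athreya and Karlin [3], in the form due to Rubin (see [5]). Let $\omega_k(i)$, $i\ge0$, be independent unit exponentials, independent of the pairs above, and put
$$T_k(j)=\sum_{i=0}^{j-1}\frac{\omega_k(i)}{S_k(i)}.$$
Arrange the points $T_k(j)$, $k\le K$, $j\ge1$, in increasing order, and call the $n$th one $\tau_n$. By lack of memory, the colors of $\tau_1,\tau_2,\dots$ are the successive draws of the urn. With $\varphi_k(\theta)=E(1-e^{-\theta U_k})$, define
$$h_k(j)=ET_k(j)=\int_0^\infty e^{-a_k\theta}\,\frac{1-(1-\varphi_k(\theta))^j}{\varphi_k(\theta)}\,d\theta. \tag{2.1}$$

PROPOSITION 2.1. *For every reinforcement law, $T_k(j)-h_k(j)$ converges almost surely and in $L^2$ as $j\to\infty$. The limits $\xi_1,\dots,\xi_K$ are independent, and $\xi_k$ has a density bounded by $a_k$.*

Set
$$H_k(x)=\int_1^x\frac{dy}{y\,E\min(U_k,y)}.$$
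The condition that governs our results is
$$H_k(\infty)=\infty\qquad\text{for every }k. \tag{R}$$
This is a form of the classical nonexplosion criterion for Markov branching processes [11, 18]. It holds when the means are finite, and also when $P(U_k>y)\sim1/y$.

PROPOSITION 2.2. *Under* (R), *$N_k(n)\to\infty$ almost surely for every $k$. If* (R) *fails, then with positive probability all patients receive the same treatment.*

**3. Rates of convergence of $N_k(n)$.** On the scales (2.1), the sample sizes can be compared without moment assumptions. The next result is an urn counterpart of the normings for branching processes found by Grey [9, 10].

THEOREM 3.1. *Under* (R), *for all $k$ and $l$,*
$$h_k(N_k(n))-h_l(N_l(n))\to\xi_l-\xi_k\qquad a.s.$$

For finite means, this determines exactly when the rates of [14, 20] hold.

THEOREM 3.2. *Suppose that $m_1=\max_km_k<\infty$. Put $\rho_k=m_k/m_1$ and $D_k(x)=H_1(x)-H_k(x^{\rho_k})$.*

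(i) *Almost surely, $H_k(N_k(n))-H_1(N_1(n))$ has a finite limit $\Xi_k$, and*
$$\log\frac{N_k(n)}{N_1(n)^{\rho_k}}=(m_k+o(1))\big(D_k(N_1(n))+\Xi_k+o(1)\big). \tag{3.1}$$
*In particular, $N_k(n)=n^{\rho_k+o(1)}$.*

(ii) *The ratios $N_k(n)/n^{\rho_k}$, $k\le K$, all converge almost surely to limits in $(0,\infty)$ if and only if every $D_k(j)$ has a finite limit as $j\to\infty$.*

If $E[U_k\log^+U_k]<\infty$, then $H_k(x)-m_k^{-1}\log x$ converges, so (ii) contains the known sufficient condition. The following examples, both with $K=2$, lie outside it.

EXAMPLE 1. Let $m_1>m_2$, and let $E(U_k-y)^+=c_k/\log y$ for large $y$, with $c_k>0$. Both logarithmic moments are infinite, and
$$H_k(x)=m_k^{-1}\log x+c_km_k^{-2}\log\log x+\text{const}+o(1).$$
By (i), $N_2(n)/(n^{\rho_2}(\log n)^b)$ has a positive finite limit almost surely, where $b=m_2(c_1m_1^{-2}-c_2m_2^{-2})$. If $b=0$, the pure power law holds.

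EXAMPLE 2. Let $y_i=\exp(4^{i^2})$, $i\ge1$. Give mass $4^{-i}/y_i$ to $y_i$ under the law of $U_1$ for odd $i$, and under the law of $U_2$ for even $i$. Place the remaining mass of each law at the point of $[0,2]$ that makes its mean equal to $1$.

For $y\in[y_{i-1},y_i/2]$, the quantity $E(U_k-y)^+$ is at least $4^{-i}/2$ for the color that has the atom $y_i$, and at most $(4/15)4^{-i}$ for the other. Hence $(-1)^{i+1}yD_2'(y)\ge4^{-i}/5$ on this interval. Since $D_2(x)=O(\log x)$ and $4^{-i}\log y_i/\log y_{i-1}\to\infty$, the function $D_2$ is unbounded above and below. As $N_1(n)$ visits every positive integer, (3.1) gives
$$\liminf_n N_1(n)/n=0,\qquad\limsup_n N_1(n)/n=1\qquad a.s.$$
By the law of large numbers, the proportion of color 1 in the urn oscillates in the same way.

REMARK 1. Suppose that (R) holds and $m_1=m_2=\infty$. Then no deterministic sequences $c_1(n),c_2(n)$ make both sequences $\log(N_k(n)/c_k(n))$ tight. Indeed, (A.2) below gives $h_k(2j)-h_k(j)\to0$, so Theorem 3.1 would force $\xi_2-\xi_1$ to be constant.

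**4. Asymptotic normality.** From now on, $Y_k$ has mean $\mu_k$ and variance $\sigma_k^2\in(0,\infty)$. Let $\hat Y_k(n)$ be the average of the $N_k(n)$ observed responses to treatment $k$, and set
$$V_k(n)=\frac{\sqrt{N_k(n)}}{\sigma_k}\big(\hat Y_k(n)-\mu_k\big),\qquad\mathbf V(n)=(V_1(n),\dots,V_K(n)),$$
with $V_k(n)=0$ if $N_k(n)=0$. Write $\Phi_K$ for the standard normal law on $\mathbb R^K$ and $\mathcal C$ for the class of convex Borel sets. Define
$$d_n=\sup_{A\in\mathcal C}\big|P(\mathbf V(n)\in A\mid\mathbf N(n))-\Phi_K(A)\big|,\qquad\Delta_n=Ed_n.$$
Clearly $\Delta_n$ also bounds the corresponding unconditional distance. Convergence in distribution is called *mixing* if it holds, with the same limit, conditionally on each fixed event of positive probability.

THEOREM 4.1. *The following statements are equivalent:*

(i) *condition* (R) *holds;*

(ii) *$\mathbf V(n)\to^d\mathcal N(\mathbf 0,\mathbf I)$;*

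(iii) *$\mathbf V(n)\to^d\mathcal N(\mathbf 0,\mathbf I)$ (mixing);*

(iv) *$\Delta_n\to0$.*

Statement (iv) is not a formal consequence of mixing, because the conditioning variable changes with $n$ and is driven by the same responses as $\mathbf V(n)$.

To quantify (iv), suppose that the means are finite. Let $\bar m_k=\max_{l\ne k}m_l$ and
$$\gamma=\min\Big\{\frac{\min_km_k}{2\max_km_k},\ \min_k\frac{a_kp_k}{\bar m_k}\Big\}. \tag{4.1}$$

THEOREM 4.2. *Suppose that $EU_k$, $E[|Y_k|U_k]$ and $E|Y_k|^3$ are finite for every $k$. Then*
$$\Delta_n\le n^{-\gamma+o(1)}.$$
*If each $Y_k$ has a lattice distribution, in particular if the responses are dichotomous, then $\Delta_n=n^{-\gamma+o(1)}$.*

REMARK 2. For the bounded reinforcements of [14], the only additional assumption is a third moment of the responses. The first term in (4.1) comes from the typical size of the smallest sample. The second comes from trials in which some color receives no reinforcement for a long time. Thus the initial composition, which does not affect the growth exponents $\rho_k$, can determine the exponent of the normal approximation. The second term is at least as large as the first whenever $a_k\ge\frac12E[U_k\mid U_k>0]$ for every $k$.

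**5. Testing hypotheses.** Section 4 allows the experimenter to calibrate the usual procedures as though the realized sample sizes had been fixed in advance. Put
$$s_{kl}^2(n)=\frac{\sigma_k^2}{N_k(n)}+\frac{\sigma_l^2}{N_l(n)},\qquad\zeta_0(n)=\frac{\hat Y_1(n)-\hat Y_2(n)}{s_{12}(n)},\qquad\vartheta(n)=\frac{\mu_1-\mu_2}{s_{12}(n)}.$$
The Wald statistic is $W(n)=\min_\mu\sum_kN_k(n)(\hat Y_k(n)-\mu)^2/\sigma_k^2$. For $\mathbf j=(j_1,\dots,j_K)$, let $c_\alpha(\mathbf j)$ be the $(1-\alpha)$-quantile of
$$\max_{k<l}\frac{|G_k-G_l|}{(\sigma_k^2/j_k+\sigma_l^2/j_l)^{1/2}},$$
where the $G_k\sim\mathcal N(0,\sigma_k^2/j_k)$ are independent. These quantities may be defined arbitrarily when a sample is empty.

COROLLARY 1. *Conditionally on $\mathbf N(n)$, each of the following approximations has error at most $d_n$, uniformly in $x$:*

(i) *$\zeta_0(n)\le x$ with probability $\Phi_1((-\infty,x-\vartheta(n)])$;*

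(ii) *if $\mu_1=\dots=\mu_K$, then $W(n)\le x$ with probability $P(\chi^2_{K-1}\le x)$;*

(iii) *the intervals $\hat Y_k(n)-\hat Y_l(n)\pm c_\alpha(\mathbf N(n))s_{kl}(n)$, $k<l$, simultaneously cover the differences $\mu_k-\mu_l$ with probability $1-\alpha$.*

The expected errors therefore vanish under (R), and are at most $n^{-\gamma+o(1)}$ under the assumptions of Theorem 4.2. Part (i) expresses power through the observed sample sizes, whereas Corollary 3 of [14] conditions on an unobserved limit.

Under (R) the sample variances are strongly consistent. Substituting them multiplies the centered statistic $\zeta_0(n)-\vartheta(n)$ and $W(n)$ by factors tending to one, so the limiting null distributions are unchanged.

**6. Discussion.** For responses with finite variance, normal inference from an *RRU*-design is asymptotically valid exactly when every treatment is almost surely sampled infinitely often. Neither power growth nor convergence of the allocation proportions is needed.

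Some quantitative questions remain open. We have not identified the factor $n^{o(1)}$ in Theorem 4.2. Our lower bound concerns the conditional distance and lattice responses, and particular laws may give faster convergence. We have not proved a rate for statistics with estimated variances.

## APPENDIX: PROOFS

Let $X_k(i)=(Y_k(i)-\mu_k)/\sigma_k$ and $Z_k(j)=j^{-1/2}\sum_{i\le j}X_k(i)$, with $Z_k(0)=0$. Thus $V_k(n)=Z_k(N_k(n))$. Let $M_k(t)$ be the number of $j\ge1$ with $T_k(j)\le t$, so that $N_k(n)=M_k(\tau_n)$. The $\sigma$-field generated by all responses and reinforcements is denoted by $\mathcal D$.

In arguments about a single color we drop $k$ and write the observation index as a subscript: $X_j,U_j,S_j,T_j,Z_j,\omega_j$. We put $L=1-\varphi$. Positive constants $c,C$ may change from line to line.

Choose $b>0$ with $r=P(U\ge b)>0$. Chernoff's bound gives $P(S_j<brj/2)\le e^{-rj/8}$. For large $x$, the inequality $(j+1)/S_j>x$ implies both $j+1>ax$ and $S_j<brj/2$. Hence
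$$\Lambda:=\sup_{j\ge0}\frac{j+1}{S_j}\quad\text{satisfies}\quad P(\Lambda>x)\le Ce^{-cx}. \tag{A.1}$$
Since $h(j+1)-h(j)=E[1/S_j]$, the strong law and dominated convergence give
$$h(j+1)-h(j)\le\frac{E\Lambda}{j+1},\qquad j\,(h(j+1)-h(j))\to\frac1m, \tag{A.2}$$
where $1/\infty=0$.

PROOF OF PROPOSITION 2.1. We first show that
$$\sum_{i,j\ge0}\operatorname{Cov}(\omega_i/S_i,\omega_j/S_j)<\infty. \tag{A.3}$$
The $(i,j)$ term equals $\operatorname{Cov}(1/S_i,1/S_j)$, plus $ES_i^{-2}$ if $i=j$. The extra terms are summable by (A.1), so it suffices to bound $I=\sum_{i\le j}\operatorname{Cov}(1/S_i,1/S_j)$. For $i\le j$,
$$\operatorname{Cov}(e^{-\theta S_i},e^{-\lambda S_j})=e^{-a(\theta+\lambda)}\big[L(\theta+\lambda)^i-L(\theta)^iL(\lambda)^i\big]L(\lambda)^{j-i}\ge0.$$
Integrate over $\theta,\lambda>0$, sum the geometric series, and use $1-L(\theta)L(\lambda)\le\varphi(\theta)+\varphi(\lambda)$. With $\psi(\theta,\lambda)=\varphi(\theta)+\varphi(\lambda)-\varphi(\theta+\lambda)$, this gives
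$$\begin{aligned}I&\le\iint\frac{e^{-a(\theta+\lambda)}}{\varphi(\lambda)}\Big[\frac1{\varphi(\theta+\lambda)}-\frac1{\varphi(\theta)+\varphi(\lambda)}\Big]d\lambda\,d\theta\\&=\iint_{\lambda<\theta}\frac{e^{-a(\theta+\lambda)}\psi(\theta,\lambda)}{\varphi(\theta)\varphi(\lambda)\varphi(\theta+\lambda)}\,d\lambda\,d\theta\le\int_0^\infty\frac{e^{-a\theta}}{\varphi(\theta)^2}\int_0^\theta\frac{\psi(\theta,\lambda)}{\varphi(\lambda)}\,d\lambda\,d\theta.\end{aligned}$$
The range $\theta>1$ contributes a finite amount, because $\psi(\theta,\lambda)\le\varphi(\lambda)$.

For $\theta\le1$, let $q(\theta)=\theta/\varphi(\theta)$. It is nondecreasing because $\varphi$ is concave, and $\varphi'=1/q-\theta q'/q^2$. For $\lambda<\theta\le1$, concavity yields
$$\frac{\psi(\theta,\lambda)}{\varphi(\lambda)}\le1-q(\lambda)\varphi'(2\theta)\le\frac{q(2\theta)-q(\lambda)+2\theta q'(2\theta)}{q(2\theta)}.$$
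Also $\varphi(\theta)^{-2}\le q(1)q(2\theta)/\theta^2$. After the substitution $\lambda=u\theta$, the range $\theta\le1$ contributes at most
$$q(1)\int_0^1\!\!\int_0^1\Big[\frac{q(2\theta)-q(u\theta)}\theta+2q'(2\theta)\Big]d\theta\,du\le q(1)q(2)\int_0^1\Big(\log\frac2u+1\Big)du<\infty.$$
Here we used $\int_\varepsilon^1(q(2\theta)-q(u\theta))\,d\theta/\theta\le\int_u^2q(x)\,dx/x$. This proves (A.3), and shows that all its terms are nonnegative.

The variables $\omega_i/S_i$ are nondecreasing functions of the independent variables $\omega_l$ and $-U_l$, so they are associated [8]. By Theorem 2 of [16], the partial sums $\Sigma_j$ of centered, square-integrable, associated variables satisfy $E(\max_{j\le r}\Sigma_j)^2\le\operatorname{Var}\Sigma_r$. Apply this to the centered $\omega_i/S_i$, $i\ge J$, and to their negatives. By (A.3),
$$R_J:=\sup_{j\ge J}|T_j-h(j)-T_J+h(J)|\to0\quad\text{in }L^2. \tag{A.4}$$
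Hence $T_j-h(j)$ is Cauchy almost surely and in $L^2$. Its limit is the sum of $\omega_0/a$ and an independent variable, which gives the bound on the density. Independence across colors holds by construction. $\square$

PROOF OF PROPOSITION 2.2. The ratio $y\varphi(1/y)/E\min(U,y)$ lies in $[1-e^{-1},1]$. By (2.1), $H(\infty)=\infty$ is therefore equivalent to $h(\infty)=\infty$.

Under (R), Proposition 2.1 gives $T_k(j)\to\infty$ for every $k$. Hence $\tau_n\to\infty$ and $M_k(\tau_n)\to\infty$. If instead $h_l(\infty)<\infty$, then $T_l(\infty)<\infty$ almost surely. With positive probability $T_k(1)>T_l(\infty)$ for all $k\ne l$, and then only color $l$ is drawn. $\square$

PROOF OF THEOREM 3.1. We have $T_{M(t)}\le t<T_{M(t)+1}$ and $h(j+1)-h(j)\to0$. Proposition 2.1 then gives
$$t-h_k(M_k(t))\to\xi_k\qquad a.s. \tag{A.5}$$
Take $t=\tau_n$ and subtract the relations for $k$ and $l$. $\square$

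PROOF OF THEOREM 3.2. We first check that $h(j)-H(j)$ converges when $m<\infty$. By (2.1),
$$h(j)-\int_{1/j}^\infty\frac{e^{-a\theta}}{\varphi(\theta)}d\theta=\int_0^\infty e^{-ay/j}\,\frac{\mathbf 1_{\{y<1\}}-L(y/j)^j}{j\varphi(y/j)}\,dy.$$
The integrand converges pointwise. Its modulus is at most $1$ for $y<1$, and at most $e^{-\varphi(1)y}/\varphi(1)$ for $1\le y\le j$. The range $y>j$ contributes $O(L(1)^j)$. So the right-hand side converges.

Since $\theta/\varphi(\theta)$ is bounded on $(0,1]$, it follows that $h(j)$ differs by a convergent sequence from
$$\int_{1/j}^1\frac{d\theta}{\varphi(\theta)}=\int_1^j\frac{dy}{y\cdot y\varphi(1/y)}.$$
This in turn differs from $H(j)$ by a convergent sequence. Indeed, $\varphi(1)\le y\varphi(1/y)\le E\min(U,y)$ for $y\ge1$, and
$$\int_0^\infty\big[E\min(U,y)-y\varphi(1/y)\big]\frac{dy}y=m\int_0^\infty\frac{\min(x,1)-1+e^{-x}}{x^2}\,dx<\infty.$$

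Theorem 3.1 now provides $\Xi_k$, and
$$H_k(N_k(n))-H_k(N_1(n)^{\rho_k})=D_k(N_1(n))+\Xi_k+o(1).$$
The derivative of $s\mapsto H_k(e^s)$ tends to $1/m_k$, so the mean value theorem gives (3.1). It also gives $D_k(x)=o(\log x)$. Thus $\log N_k(n)\sim\rho_k\log N_1(n)$, and $\sum_kN_k(n)=n$ forces $\log N_1(n)\sim\log n$. This proves (i).

If every $D_k(j)$ converges, then every $N_k(n)/N_1(n)^{\rho_k}$ has a limit in $(0,\infty)$. Hence $n/N_1(n)$ has a limit in $[1,\infty)$, and power growth follows. Conversely, power growth and (3.1) imply that $D_k(N_1(n))$ converges, and $N_1(n)$ visits every positive integer. $\square$

We turn to the results of Section 4. For one color, let $f_j$ be the conditional density of $T_{j+1}$ given $\mathcal D$, and let $\pi_j(t)=P(M(t)=j\mid\mathcal D)$. Conditioning on $T_j$ shows that $\pi_j=f_j/S_j$. Moreover $f_j\le a$, since $f_j$ is a convolution involving $f_0(t)=ae^{-at}\mathbf 1_{\{t\ge0\}}$.

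Let $\mathbf j$ have coordinate sum $n$. Splitting according to the color of draw $n+1$ gives, for any interval $I$,
$$P(\mathbf N(n)=\mathbf j,\ \tau_{n+1}\in I\mid\mathcal D)=\sum_k\int_If_{k,j_k}(t)\prod_{l\ne k}\pi_{l,j_l}(t)\,dt. \tag{A.6}$$
Each factor involves only one color. This reduces Theorem 4.1 to the following lemma.

LEMMA A.1. *Suppose that $h(\infty)=\infty$. Fix $u\in\mathbb R$ and put $g_j=e^{\mathrm iuZ_j}-e^{-u^2/2}$. Then*
$$\beta(j):=\sup_t|E[g_jf_j(t)]|\to0\quad(j\to\infty),\qquad\alpha(t):=\sum_j|E[g_j\pi_j(t)]|\to0\quad(t\to\infty).$$

PROOF. *Step 1: approximation of $f_j$.* Fix $J\ge1$, and let $\mathcal D_J$ be generated by the first $J$ pairs. The function $f_1$ is continuous on $\mathbb R$ and satisfies $f_1'=S_1(f_0-f_1)$. Thus $f_1$, and hence $f_J$, is Lipschitz with constant $aS_1$. For $j\ge J$, put
$$\tilde f_j(t)=f_J\big(t-h(j+1)+h(J+1)\big).$$
This is $\mathcal D_J$-measurable and at most $a$. Since $f_j(t)=E[f_J(t-T_{j+1}+T_{J+1})\mid\mathcal D]$,
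$$\sup_{j\ge J}\sup_t|f_j(t)-\tilde f_j(t)|\le\delta_J:=a\min\{1,S_1E[R_{J+1}\mid\mathcal D]\}.$$
By (A.4) and bounded convergence, $\|\delta_J\|_2\to0$.

*Step 2: a weighted central limit theorem.* We claim that, for fixed $J$ and $A>0$,
$$\eta_j:=\sup_{\theta\ge0:\ \varphi(\theta)\le A/j}E\big|E[g_je^{-\theta(S_j-a)}\mid\mathcal D_J]\big|\to0.$$
Put $v=u/\sqrt j$, $\chi=Ee^{\mathrm ivX}$ and $\Psi=Ee^{-\theta U+\mathrm ivX}$. The conditional expectation equals
$$e^{-\theta(S_J-a)}\big[e^{\mathrm iv(X_1+\dots+X_J)}\Psi^{j-J}-e^{-u^2/2}L(\theta)^{j-J}\big].$$
Its expected modulus is at most $|v|J+|\chi^{j-J}-e^{-u^2/2}|+j|\Psi-L(\theta)\chi|$. The first two terms tend to zero. For the third, every $\varepsilon>0$ gives
$$|\Psi-L(\theta)\chi|=\big|E[(1-e^{-\theta U})(\chi-e^{\mathrm ivX})]\big|\le\varphi(\theta)(|1-\chi|+\varepsilon)+2P(|vX|>\varepsilon).$$
Since $EX^2<\infty$, we have $jP(|vX|>\varepsilon)\to0$. Thus $\limsup_j\eta_j\le A\varepsilon$, which proves the claim.

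Taking $\theta=0$ and using Step 1, we get $\beta(j)\le2E\delta_J+a\eta_j$. Letting $j\to\infty$ and then $J\to\infty$ proves the first assertion.

*Step 3: summation over $j$.* Write $1/S_j=\int_0^\infty e^{-\theta S_j}d\theta$, and let $j\ge\max(J,2A)$. If $\varphi(\theta)\le A/j$, then $1\le e^{2A}L(\theta)^j$. Otherwise $L(\theta)^j\le e^{-A/2}L(\theta)^{\lfloor j/2\rfloor}$. Use Step 2 on the first range and $|g_j|\le2$ on the second:
$$E\big|E[g_j/S_j\mid\mathcal D_J]\big|\le e^{2A}\eta_jE[1/S_j]+2e^{-A/2}E[1/S_{\lfloor j/2\rfloor}]. \tag{A.7}$$

Fix $b>0$ and let $\mathcal W_t=\{j:|h(j)-t|\le b\}$. This is a finite interval of integers whose left endpoint tends to infinity with $t$. By (A.2), $h(j)-h(\lfloor j/2\rfloor)$ is bounded. Telescoping therefore bounds the sums of $E[1/S_j]$ and of $E[1/S_{\lfloor j/2\rfloor}]$ over $\mathcal W_t$ by a constant $B$ that does not depend on $t$, $J$ or $A$. By (A.3), we may enlarge $B$ so that also $\|\sum_{j\in\mathcal W_t}1/S_j\|_2\le B$.

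Inside $\mathcal W_t$, use $\pi_j=f_j/S_j$, Step 1 and (A.7). Outside it, use $|g_j|\le2$. For large $t$ we obtain
$$\alpha(t)\le2P(M(t)\notin\mathcal W_t)+2B\|\delta_J\|_2+aB\Big(e^{2A}\sup_{j\in\mathcal W_t}\eta_j+2e^{-A/2}\Big).$$
By (A.5),
$$\limsup_{t\to\infty}\alpha(t)\le2P(|\xi|\ge b)+2B\|\delta_J\|_2+2aBe^{-A/2}.$$
Let $A$, $J$ and $b$ tend to infinity, in this order. $\square$

PROOF OF THEOREM 4.1. Each of (iii) and (iv) implies (ii). If (R) fails, Proposition 2.2 shows that for some $k$ the probability of $\{N_k(n)=0\}$ stays bounded away from zero. This contradicts (ii). It remains to derive (iv) and (iii) from (R).

Let $t_n=\min_kh_k(n+1)$, so that $t_n\to\infty$. We have
$$\min_kT_k(\lceil(n+1)/K\rceil)\le\tau_{n+1}\le\min_kT_k(n+1).$$
By Proposition 2.1 and (A.2), the sequence $\tau_{n+1}-t_n$ is tight.

Fix $\mathbf u\in\mathbb R^K$, and let $\alpha_k,\beta_k$ be the functions of Lemma A.1 for color $k$ and $u=u_k$. Consider
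$$\mathcal E_n(\mathbf u)=\sum_{\mathbf j}\Big|E\big[e^{\mathrm i\mathbf u\cdot\mathbf V(n)}-e^{-|\mathbf u|^2/2};\ \mathbf N(n)=\mathbf j\big]\Big|.$$
Let $I_n=[t_n-b,t_n+b]$. Restricting to $\tau_{n+1}\in I_n$ and to $\min_kj_k\ge J$ costs at most
$$2P(\tau_{n+1}\notin I_n)+2P(\min_kN_k(n)<J).$$

Insert (A.6) in what remains. Since the colors are independent, the $k$th integrand is a difference of two products of $K$ expectations. Replacing one factor at a time bounds its modulus by
$$\beta_k(j_k)\prod_{l\ne k}E\pi_{l,j_l}(t)+a_k\sum_{l\ne k}\big|E[g_{l,j_l}\pi_{l,j_l}(t)]\big|\prod_{r\ne k,l}E\pi_{r,j_r}(t).$$
The vector $\mathbf j$ is determined by $(j_l)_{l\ne k}$, and $\sum_jE\pi_{l,j}(t)=1$. Summing over $\mathbf j$ and integrating over $I_n$, we find that the restricted part of $\mathcal E_n(\mathbf u)$ is at most
$$2b\sum_k\Big[\sup_{j\ge J}\beta_k(j)+a_k\sum_{l\ne k}\sup_{t\in I_n}\alpha_l(t)\Big].$$
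Let $n$, $J$ and $b$ tend to infinity, in this order. Lemma A.1 and Proposition 2.2 give $\mathcal E_n(\mathbf u)\to0$.

Let $\hat\nu_n$ be the conditional characteristic function of $\mathbf V(n)$ given $\mathbf N(n)$. By dominated convergence,
$$E\int\big|\hat\nu_n(\mathbf u)-e^{-|\mathbf u|^2/2}\big|\,\Phi_K(d\mathbf u)=\int\mathcal E_n\,d\Phi_K\to0.$$
The $L^1(\Phi_K)$ distance between characteristic functions metrizes weak convergence. Weak convergence to $\Phi_K$ is uniform over convex Borel sets [17]. Hence $d_n\to0$ in probability, and (iv) follows because $d_n\le1$.

In particular, (ii) holds for every initial composition. Given $\mathcal F_s$, the draws after time $s$ form an urn with the same laws and a new initial composition. Its standardized vector after $n-s$ draws differs from $\mathbf V(n)$ by a term that tends to zero in conditional probability, since all sample sizes diverge. Thus, for each $s$,
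$$E[e^{\mathrm i\mathbf u\cdot\mathbf V(n)}\mid\mathcal F_s]\to e^{-|\mathbf u|^2/2}\qquad a.s.$$
For any event $F$, $P(F\mid\mathcal F_s)\to P(F\mid\mathcal F_\infty)$ in $L^1$, and $\mathbf V(n)$ is $\mathcal F_\infty$-measurable. This proves (iii). $\square$

Theorem 4.2 requires three lemmas. The first measures the effect of a single reinforcement on $w_{\mathbf j}=P(\mathbf N(n)=\mathbf j\mid\mathcal D)$. For $1\le i\le j$ and $x\ge0$, put
$$\epsilon_k(i,j,x)=\min\Big\{1,\ (a_k+x)\Big(\frac1{S_k(j)}+\sum_{l=i}^j\frac{a_k}{S_k(l)^2}\Big)\Big\}.$$

LEMMA A.2. *Fix all reinforcements, and let $w^+_{\mathbf j}$ be the value of $w_{\mathbf j}$ after $U_k(i)$ is increased by $x>0$. For every nonnegative, nonincreasing function $b$ on $\{i,i+1,\dots\}$,*
$$\sum_{\mathbf j:\,j_k\ge i}b(j_k)\,|w^+_{\mathbf j}-w_{\mathbf j}|\le2\sum_{\mathbf j:\,j_k\ge i}b(j_k)\,\epsilon_k(i,j_k,x)\,w_{\mathbf j}.$$

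PROOF. For color $k$ and $j\ge i$, integration over the holding times gives
$$\pi_j(t)=e^{-at}\prod_{l=0}^{j-1}S_l\int_{t_l\ge0,\ t_1+\dots+t_j\le t}\exp\Big(-\sum_{l=1}^j(S_l-a)t_l\Big)\,dt_1\cdots dt_j.$$
For $i\le l\le j$, let $\lambda_l=(S_l-a)/(S_l-a+x)$. The map that multiplies each such $t_l$ by $\lambda_l$ sends the simplex into itself. Restrict the integral for $\pi_j^+$ to the image of this map and change variables. For $t>0$ we get
$$\frac{\pi_j^+(t)}{\pi_j(t)}\ge\prod_{l=i}^{j-1}\frac{S_l+x}{S_l}\prod_{l=i}^j\lambda_l=\Big(1-\frac x{S_j+x}\Big)\prod_{l=i}^j\Big(1-\frac{ax}{S_l(S_l-a+x)}\Big).$$
(The inequality is trivial if some $\lambda_l=0$.) All factors on the right lie in $[0,1]$, and $x/(S_l-a+x)\le(a+x)/S_l$. So the ratio is at least $1-\epsilon_k(i,j,x)$. The same bound holds for $f_j=S_j\pi_j$. By (A.6),
$$w^+_{\mathbf j}\ge(1-\epsilon_k(i,j_k,x))\,w_{\mathbf j}\quad\text{if }j_k\ge i,\qquad w^+_{\mathbf j}=w_{\mathbf j}\quad\text{if }j_k<i.$$

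With the exponentials held fixed, the perturbation can only decrease the times $T_k(j)$, so it can only increase $N_k(n)$. Since $b(\max(j,i))$ is nonincreasing in $j$,
$$\sum_{\mathbf j:\,j_k\ge i}b(j_k)(w^+_{\mathbf j}-w_{\mathbf j})=\sum_{\mathbf j}b(\max(j_k,i))(w^+_{\mathbf j}-w_{\mathbf j})\le0.$$
Now apply $|y|=y+2\max(-y,0)$ to $y=w^+_{\mathbf j}-w_{\mathbf j}$. $\square$

The second lemma compares the adaptive design with a fixed one. Its proof resamples one observation at a time, a device familiar from [4, 7]. Let $\nu_{\mathbf j}$ be the law of $(Z_1(j_1),\dots,Z_K(j_K))$. Let
$$Q_{k,r}(x)=\sup_yP\big(y\le X_k(1)+\dots+X_k(r)\le y+x\big),$$
which is nonincreasing in $r$, with $Q_{k,0}=1$. Let $(X_k^*,U_k^*)$ be a copy of $(X_k(1),U_k(1))$ independent of everything else.

LEMMA A.3. *For arbitrary reinforcement laws and every $n$,*
$$E\sup_{A\in\mathcal C}\big|P(\mathbf V(n)\in A\mid\mathbf N(n))-\nu_{\mathbf N(n)}(A)\big|\le2\sum_kE\,\Gamma_k(n),$$
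*where*
$$\Gamma_k(n)=\sum_{i=1}^{N_k(n)}Q_{k,N_k(n)-i}\big(|X_k(i)-X_k^*|\big)\,\epsilon_k(i,N_k(n),U_k^*).$$

PROOF. Choose any sets $A_{\mathbf j}\in\mathcal C$, and let $G_{\mathbf j}$ be the indicator of $(Z_1(j_1),\dots,Z_K(j_K))\in A_{\mathbf j}$. It suffices to bound $\sum_{\mathbf j}|\operatorname{Cov}(G_{\mathbf j},w_{\mathbf j})|$.

Both variables depend only on the pairs with indices $(k,i)$, $i\le n$. Order these indices lexicographically. Let $G_{\mathbf j,ki}$ be the conditional expectation of $G_{\mathbf j}$ given the pairs up to and including $(k,i)$. In the term indexed by $(k,i)$, let a star denote replacement of that pair by $(X_k^*,U_k^*)$. The martingale decomposition of $G_{\mathbf j}$ gives
$$\begin{aligned}\operatorname{Cov}(G_{\mathbf j},w_{\mathbf j})&=\sum_{k,i}E\big[(G_{\mathbf j,ki}-G^*_{\mathbf j,ki})\,w_{\mathbf j}\big]\\&=\sum_{k,i}E\big[(G_{\mathbf j,ki}-G^*_{\mathbf j,ki})(w_{\mathbf j}-w^*_{\mathbf j});\ U_k^*>U_k(i)\big].\end{aligned}$$
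The second equality follows by exchanging the pair with its copy, since $w_{\mathbf j}^*=w_{\mathbf j}$ when $U_k^*=U_k(i)$.

The difference $G_{\mathbf j,ki}-G^*_{\mathbf j,ki}$ vanishes if $j_k<i$. If $j_k\ge i$, condition further on the other colors. The section of $A_{\mathbf j}$ in direction $k$ is an interval. We are then comparing the probabilities that $X_k(i+1)+\dots+X_k(j_k)$ falls in two translates of one interval, shifted by $X_k(i)-X_k^*$. Hence
$$|G_{\mathbf j,ki}-G^*_{\mathbf j,ki}|\le Q_{k,j_k-i}(|X_k(i)-X_k^*|).$$
Sum over $\mathbf j$ and apply Lemma A.2, with this bound as $b(j_k)$ and with $x=U_k^*-U_k(i)\le U_k^*$. $\square$

LEMMA A.4. *Suppose that all $m_k$ are finite, and let $0<\gamma'<\gamma$. Then, uniformly in $i$ and $k$,*
$$E\big[(1+X_k(i)^2)(1+N_k(n))^{-1/2}\big]\le Cn^{-\gamma'}.$$

PROOF. Put $\lambda=\gamma'\bar m_k$. By (4.1), $\lambda<a_kp_k$ and $\lambda<m_k/2$. Choose $q\in(\lambda/m_k,1/2)$. We first prove that, for color $k$,
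$$Ee^{\lambda T_j}\le Cj^q\qquad(j\ge1). \tag{A.8}$$

Truncating $U$ increases $T_j$ and preserves $p$. We may therefore assume that $U\le B$ for some constant $B$, and still $qEU>\lambda$. Choose $x_0\ge a$ such that $xE[1-(1+U/x)^{-q}]\ge\lambda$ for all $x\ge x_0$. Since $\varphi(\infty)=p$, we can also choose $\theta$ with $a\varphi(\theta)\ge\lambda$. Set
$$F(x)=x^{-q}\exp\big(-\theta\min(x,x_0+B)\big).$$
Then $EF(x+U)\le(1-\lambda/x)F(x)$ for all $x\ge a$: use the power factor if $x\ge x_0$, and the exponential factor otherwise. Since $Ee^{\lambda\omega_j/x}=(1-\lambda/x)^{-1}$, the sequence $e^{\lambda T_j}F(S_j)$ is a supermartingale. As $F(S_j)\ge c(a+Bj)^{-q}$, (A.8) follows.

Return to the untruncated variables. Delete the $i$th pair and $\omega_i$ from their sequences, and form $T_j'$ from those that remain. Then $T_j'$ has the law of $T_j$, the variables $T_j',X_i,\omega_i$ are independent, and $T_j\le T_j'+\omega_i/a$. Since $\lambda<a$,
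$$E[(1+X_i^2)e^{\lambda T_j}]\le Cj^q\quad\text{uniformly in }i. \tag{A.9}$$

For a color $l\ne k$, the sequence $e^{-m_lT_l(r)}S_l(r)$ is a martingale with mean $a_l$. Since $\lambda\ge\gamma'm_l$ and $2\gamma'<1$, Hölder's inequality and (A.2) give
$$Ee^{-\lambda T_l(r)}\le E\big[(e^{-m_lT_l(r)}S_l(r))^{\gamma'}S_l(r)^{-\gamma'}\big]\le\big(a_lE[1/S_l(r)]\big)^{\gamma'}\le Cr^{-\gamma'}.$$

Take $r=\lceil n/(2K)\rceil$. If $N_k(n)<j\le n/2$, then $T_l(r)\le\tau_n<T_k(j)$ for some $l\ne k$. So the indicator of $\{N_k(n)<j\}$ is at most $\sum_{l\ne k}e^{\lambda(T_k(j)-T_l(r))}$. By (A.9) and independence,
$$E[1+X_k(i)^2;\ N_k(n)<j]\le Cj^qn^{-\gamma'}\qquad(1\le j\le n/2).$$
Finally,
$$(1+N_k(n))^{-1/2}\le(n/2)^{-1/2}+\sum_{1\le j\le n/2}j^{-3/2}\,\mathbf 1_{\{N_k(n)<j\}}.$$
The lemma follows because $q<1/2$ and $\gamma'<1/2$. $\square$

PROOF OF THEOREM 4.2. *Upper bound.* The classical Berry–Esseen theorem gives
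$$Q_{k,r}(x)\le\frac{C(1+x)}{\sqrt{r+1}},\qquad\sup_{A\in\mathcal C}|\nu_{\mathbf j}(A)-\Phi_K(A)|\le C\sum_k(1+j_k)^{-1/2}.$$
For the second bound, replace the independent coordinates by normal ones, one at a time. By Lemmas A.3 and A.4, it remains to estimate $E\Gamma_k(n)$.

Fix $k$ and $\delta>0$, and write $N=N_k(n)$. Since $\Gamma_k(n)\le n$, (A.1) shows that the event $\{\Lambda>n^\delta\}$ contributes at most $Cn\exp(-cn^\delta)$. On its complement,
$$\epsilon_k(i,j,x)\le(a+x)\frac{\Lambda+2a\Lambda^2}{i}\le\frac{Cn^{2\delta}(a+x)}i.$$
Integrate out $(X^*,U^*)$, using $E[(1+|X^*|)(a+U^*)]<\infty$. For $N\ge1$ the result is at most
$$Cn^{2\delta}\sum_{i=1}^N\frac{1+|X_i|}{i\sqrt{N-i+1}}\le\frac{Cn^{2\delta}}{\sqrt{1+N}}\sum_{i=1}^n\frac{1+X_i^2}i.$$
The last step uses
$$\frac{1+|X_i|}{\sqrt{N-i+1}}\le\frac{1+X_i^2}{\sqrt N}+\frac{\sqrt N}{N-i+1},\qquad\sum_{i=1}^N\frac1{i(N-i+1)}=\frac2{N+1}\sum_{i=1}^N\frac1i.$$
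Lemma A.4 now gives $\Delta_n\le Cn^{2\delta-\gamma'}\log(en)$. Since $\delta>0$ and $\gamma'<\gamma$ are arbitrary, the upper bound follows.

*Lower bound.* Given $\mathbf N(n)$, the variable $V_k(n)$ lies on a lattice with span proportional to $N_k(n)^{-1/2}$, or equals $0$ if $N_k(n)=0$. It therefore avoids a subinterval of $[-1,1]$ of length $c(1+N_k(n))^{-1/2}$. Taking $A$ to be the corresponding slab gives
$$\Delta_n\ge cE(1+N_k(n))^{-1/2}\qquad\text{for every }k.$$
By Theorem 3.2(i), it follows that $\Delta_n\ge n^{-m_k/(2\max_lm_l)-o(1)}$ for every $k$.

Next fix $k$ and $\delta>0$. Choose $l\ne k$ with $m_l=\bar m_k$, and let $t=(1+\delta)(\log n)/\bar m_k$. Proposition 2.1 and (A.2) give $P(T_l(n)\le t)\to1$. This event is independent of color $k$, and on it $N_k(n)\le M_k(t)$.

Until its first positive reinforcement, color $k$ is drawn at the points of a Poisson process of rate $a_k$. By thinning, it has no positive reinforcement up to time $t$ with probability $e^{-a_kp_kt}$. Given this, $M_k(t)$ is Poisson with mean $a_k(1-p_k)t$. Jensen's inequality yields, for large $n$,
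$$E(1+N_k(n))^{-1/2}\ge\tfrac12e^{-a_kp_kt}(1+a_kt)^{-1/2}=n^{-(1+\delta)a_kp_k/\bar m_k-o(1)}.$$
Let $\delta\to0$. The two lower bounds together give $\Delta_n\ge n^{-\gamma-o(1)}$. $\square$

PROOF OF COROLLARY 1. If some $N_k(n)=0$, then $d_n=1$, as is seen by taking $A$ to be a coordinate hyperplane. There is then nothing to prove.

Otherwise, given $\mathbf N(n)$, each event has the form $\{\mathbf V(n)\in A\}$ with $A$ convex. In (i), $A$ is a half-space. In (ii), it is the set of points whose squared distance from the line spanned by $(\sqrt{N_k(n)}/\sigma_k)_{k\le K}$ is at most $x$. In (iii), it is an intersection of slabs. In each case $\Phi_K(A)$ is the stated probability. $\square$
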